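\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Fano}{Fano}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Rainbow Fano planes: every number of colors]{The rainbow Erd\H{o}s--Rothschild problem for the Fano plane with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 2$ and all large $n$, we determine the $n$-vertex $3$-uniform hypergraph that has the most $r$-edge-colorings without a rainbow Fano plane. It is the balanced complete bipartite hypergraph $B_n$ if $r\geq 11$, and the complete hypergraph if $r\leq 10$. The lower bound on $n$ does not depend on $r$. Contiero, Hoppen, Lefmann and Odermann had proved that $B_n$ is optimal for extremely large $r$ and $n\geq n_0(r)$, and had raised the possibility that eleven colors suffice.
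\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Rothschild~\cite{Erd74} asked which $n$-vertex graphs have the largest number of edge-colorings without a monochromatic copy of a given complete graph. Every coloring of the Tur\'an graph has this property, so the question is a counting counterpart of the Tur\'an problem. For two and three colors and large $n$ the Tur\'an graph is indeed optimal~\cite{ABKS,Yuster}.

One may forbid other color patterns instead, see~\cite{Balogh,GPPS}. A copy of a graph or hypergraph $F$ is \emph{rainbow} if no two of its edges have the same color. When rainbow copies of $F$ are forbidden and $r$ colors are available, two constructions compete. We may color a largest $F$-free graph, which has $\ex(n,F)$ edges, in an arbitrary way, or we may color the complete graph using fewer than $|E(F)|$ colors. Hoppen, Lefmann and Odermann~\cite{HLO} proved that the first construction is optimal for complete graphs $F$ if $r$ and $n$ are large. The least $r$ from which on this holds is $4$ for $F=K_3$, by Balogh and Li~\cite{BL}, and $12$ for $F=K_4$, by H\`an, Hoppen, M\"uller and Schmidt~\cite{HHMS}. Colorings of the complete graph without rainbow triangles were counted asymptotically in~\cite{BL,BBH}.

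This paper is about $3$-uniform hypergraphs, which we simply call hypergraphs. The \emph{Fano plane} is the hypergraph formed by the seven points and the seven lines of the projective plane of order two. Let $K_n^{(3)}$ be the complete hypergraph on $n$ vertices. Let $B_n$ be the hypergraph obtained by splitting $n$ vertices into two classes of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ and taking all triples that meet both classes. De Caen and F\"uredi~\cite{dCF} showed that $B_n$ is asymptotically a largest Fano-free hypergraph. It is the unique largest one for large $n$~\cite{FS,KS}, and in fact for all $n\geq 8$~\cite{BR}. The Erd\H{o}s--Rothschild problem for monochromatic Fano planes was studied by Lefmann, Person, R\"odl and Schacht~\cite{LPRS}.

An \emph{$r$-coloring} of a hypergraph $H$ is a map from $E(H)$ to $[r]=\{1,\ldots,r\}$. It is \emph{$F^R$-free} if $H$ has no rainbow Fano plane under it. We write $c_r(H)$ for the number of $F^R$-free $r$-colorings of $H$. Contiero, Hoppen, Lefmann and Odermann~\cite{CHLO} proved that $B_n$ is the only $n$-vertex hypergraph maximizing $c_r$, provided that
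\[
r\geq 6^{492^{64}\cdot(37\cdot 16^3\cdot 1406^9)^{63}}\qquad\text{and}\qquad n\geq n_0(r).
\]
They observed that this fails for $r\leq 10$, because $10^{3/4}<6$, and they remarked that it might hold for all $r\geq 11$. We are not aware of any later improvement of their bound.

The proof in~\cite{CHLO} has two steps, following~\cite{ABKS,LPRS}: a stability result obtained from the regularity lemma, and an exact argument based on deleting vertices. We keep this outline. The size of $r$ in~\cite{CHLO} comes from the first step, which passes through a quantitative stability theorem for Fano-free hypergraphs. We replace this by an asymptotically sharp Tur\'an-type inequality for lists of colors (Theorem~\ref{thm:lists}), which is tight for both constructions at once. Its proof is a weighted form of the link multigraph method of de Caen and F\"uredi~\cite{dCF}. Our main result covers every number of colors.

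\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following hold for every $n\geq n_0$ and every $3$-uniform hypergraph $H$ on $n$ vertices.
\begin{itemize}
\item[(a)] If $r\geq 11$, then $c_r(H)\leq r^{\ex(n,\Fano)}$, with equality if and only if $H\cong B_n$.
\item[(b)] If $2\leq r\leq 10$, then $c_r(H)\leq c_r(K_n^{(3)})$, with equality if and only if $H\cong K_n^{(3)}$. Moreover, for $7\leq r\leq 10$ and an absolute constant $c>0$,
\[
c_r(K_n^{(3)})=\bigl(1+O(2^{-cn^2})\bigr)\binom r6\, 6^{\binom n3}.
\]
\end{itemize}
\end{theorem}

Since $n_0$ is independent of $r$, part (a) also extends to almost the whole range of the theorem of Bellmann and Reiher~\cite{BR}.

\begin{corollary}\label{cor:finite}
The conclusion of Theorem~\ref{thm:main}(a) holds for all but finitely many pairs $(n,r)$ with $n\geq 8$ and $r\geq 11$.
\end{corollary}

Section~\ref{sec:tools} collects the known results that we use. The inequality for lists is proved in Section~\ref{sec:lists}, and Section~\ref{sec:stability} turns it into a stability result for colorings. Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} are proved in Section~\ref{sec:exact}. Section~\ref{sec:final} contains some remarks and a problem.

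\section{Notation and tools}\label{sec:tools}

We often write $uv$ for the pair $\{u,v\}$. Given a partition $V=X\cup Y$, a triple is \emph{crossing} if it meets both $X$ and $Y$, and \emph{non-crossing} otherwise. The \emph{link} of a vertex $v$ in a hypergraph $H$ is the set of pairs $f$ with $f\cup\{v\}\in E(H)$. If $H$ is colored, such a pair inherits the color of $f\cup\{v\}$.

Let $h(x)=-x\log_2x-(1-x)\log_2(1-x)$. For $0<x\leq 1/2$, a set with at most $N$ elements has at most $2^{h(x)N}$ subsets of size at most $xN$. We also use Hall's theorem, Tur\'an's theorem, and K\"onig's theorem that the edges of a bipartite multigraph of maximum degree $t$ split into $t$ matchings.

\subsection{Regularity Lemma}
The \emph{density} of a triple $(W_1,W_2,W_3)$ of disjoint nonempty vertex sets in a hypergraph is the number of hyperedges with one vertex in each set, divided by $|W_1||W_2||W_3|$. The triple is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of $(W_1',W_2',W_3')$ whenever $W_i'\subseteq W_i$ and $\prod_i|W_i'|\geq\eps\prod_i|W_i|$. We need the weak regularity lemma~\cite{Chung,FR} in its colored form, as in~\cite[Theorem~2.1]{CHLO}.

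\begin{theorem}\label{thm:reg}
For all positive integers $r,m_0$ and every $\eps>0$ there is $M_0$ such that the following holds for large $n$. The vertex set of any $r$-colored $n$-vertex hypergraph has a partition $V_1\cup\cdots\cup V_m$, with $m_0\leq m\leq M_0$ and class sizes differing by at most one, such that, for each color, all but at most $\eps\binom m3$ triples of classes are $\eps$-regular in that color.
\end{theorem}

The next statement follows from the counting lemma for linear hypergraphs of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}.

\begin{lemma}\label{lem:embed}
For every $\eta>0$ there is $\eps>0$ with the following property. Let $F$ be a Fano plane on $[7]$, and let $W_1,\ldots,W_7$ be disjoint, sufficiently large vertex sets of a hypergraph $G$. If $(W_i,W_j,W_k)$ is $\eps$-regular with density at least $\eta$ for every $\{i,j,k\}\in E(F)$, then $G$ contains a copy of $F$ in which each vertex $i$ is mapped into $W_i$.
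\end{lemma}

\subsection{The Fano plane}
We use two standard descriptions of the Fano plane.
\begin{itemize}
\item[(F1)] Let $e=\{a_1,a_2,a_3\}$, let $Q$ be a $4$-set disjoint from $e$, and let $M_1,M_2,M_3$ be the three perfect matchings on $Q$, in any order. Then $e$ and the six triples $f\cup\{a_i\}$ with $f\in M_i$ form a Fano plane.
\item[(F2)] Let $f_i=x_iy_i$, $i\in[3]$, be disjoint pairs that avoid a vertex $v$. Then the three triples $f_i\cup\{v\}$ and the four triples $x_1x_2x_3$, $x_1y_2y_3$, $y_1x_2y_3$, $y_1y_2x_3$ form a Fano plane.
\end{itemize}
A partition $X\cup Y$ of an $n$-set has $\frac{n-2}{2}|X||Y|$ crossing triples. Hence, for $n\geq3$,
\begin{equation}\label{eq:b}
b(n):=|E(B_n)|=\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor=\frac{n^3}{8}-\frac{n^2}{4}+O(n)\qquad\text{and}\qquad b(n)\geq\frac34\binom n3 .
\end{equation}

\begin{theorem}[\cite{BR}]\label{thm:BR}
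For $n\geq8$ we have $\ex(n,\Fano)=b(n)$, and $B_n$ is the only Fano-free $n$-vertex hypergraph with $b(n)$ hyperedges.
\end{theorem}

\begin{theorem}[\cite{FS,KS}]\label{thm:FSKS}
For every $\beta>0$ there is $\eps>0$ such that, for large $n$, every Fano-free $n$-vertex hypergraph with at least $b(n)-\eps n^3$ hyperedges has a vertex partition $X\cup Y$ with at most $\beta n^3$ non-crossing hyperedges.
\end{theorem}

\begin{lemma}\label{lem:sizes}
Let $\delta>0$ and let $n$ be large in terms of $\delta$. If a partition $X\cup Y$ of an $n$-set has at least $b(n)-\delta n^3$ crossing triples, then $\bigl||X|-n/2\bigr|\leq2\sqrt\delta\, n$.
\end{lemma}

\begin{proof}
With $x=|X|-n/2$ we have $|X||Y|=n^2/4-x^2$. By~\eqref{eq:b}, the hypothesis gives $x^2\leq 1/4+2\delta n^3/(n-2)\leq4\delta n^2$.
\end{proof}

\section{A Tur\'an-type result for lists of colors}\label{sec:lists}

\begin{definition}
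A \emph{list assignment} $L$ on a set $V$ gives each triple $e\subseteq V$ a finite, possibly empty, set $L(e)$ of colors. It is \emph{$F^R$-free} if there is no Fano plane in $\binom V3$ whose seven lists have a system of distinct representatives.
\end{definition}

A list of size $j$ has \emph{weight} $\omega(j)$ and \emph{deficit} $20-\omega(j)$, according to the following table.
\[
\begin{array}{c|ccccccc}
j & 0,1 & 2 & 3 & 4 & 5 & 6 & \geq 7\\ \hline
\omega(j) & 0 & 6 & 10 & 12 & 14 & 15 & 20\\
20-\omega(j) & 20 & 14 & 10 & 8 & 6 & 5 & 0
\end{array}
\]

\begin{theorem}\label{thm:lists}
Every $F^R$-free list assignment $L$ on an $n$-set $V$ satisfies
\[
\sum_{e\in\binom V3}\omega(|L(e)|)\leq15\binom n3+7n^2 .
\]
\end{theorem}

The main term is attained by giving all triples the same six colors. It is also attained by giving seven colors to the hyperedges of $B_n$ and none to the other triples.

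For the rest of this section, fix an $F^R$-free list assignment $L$ on $V$. Write $d(e)=20-\omega(|L(e)|)$. The deficit of a family of triples is the sum of their deficits. A triple is \emph{thin} if its list has at most one color.

Consider a Fano plane with no thin triple. By Hall's theorem there is $j\in\{2,\ldots,6\}$ such that at least $j+1$ of its lists have size at most $j$. We fix such a $j$ and call it the \emph{type} of the plane. Any $7-i$ triples of the plane then have deficit at least $(j+1-i)(20-\omega(j))$. For $j=2,\ldots,6$ these numbers are
\[
42,40,40,36,35\ \ (i=0),\qquad 28,30,32,30,30\ \ (i=1),\qquad 14,20,24,24,25\ \ (i=2).
\]
So a Fano plane with no thin triple has the following properties.
\begin{itemize}
\item[(H1)] Its deficit is at least $35$, and at least $40$ if its type is at most $4$.
\item[(H2)] Any six of its triples have deficit at least $28$. They have deficit at least $30$ unless two of these six have lists of size two.
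\item[(H3)] Any five of its triples have deficit at least $14$.
\end{itemize}

Averaging (H1) over all Fano planes would prove Theorem~\ref{thm:lists} if there were no thin triples. Arguments of this kind are used for graphs in~\cite{CLZ}. Thin triples cannot be ignored here, since they include the triples missing from the host hypergraph. To handle them we work in the links of four vertices, as in~\cite{dCF}. The following lemma plays the role that the multigraph theorem of F\"uredi and K\"undgen~\cite{FK} has there, and it is the heart of the paper.

\begin{lemma}\label{lem:array}
Let $K\subseteq V$ be a $4$-set whose four triples have deficit at most $19$ in total. For a pair $f\subseteq V\setminus K$ put $D(f)=\sum_{a\in K}d(f\cup\{a\})$. Then there are no distinct vertices $u,v,w,z\in V\setminus K$ such that $uv$ minimizes $D$ among the six pairs of these vertices and
\begin{equation}\label{eq:groups}
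D(uv)\leq19,\qquad D(uw)+D(vw)\leq39,\qquad D(uz)+D(vz)+D(wz)\leq59 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such vertices exist, and let $\rho=D(uv)$. Put
\[
M_1=\{uv,wz\},\qquad M_2=\{uw,vz\},\qquad M_3=\{vw,uz\}.
\]
We form a $4\times4$ array with rows $0,1,2,3$ and with columns indexed by $K$. Cell $(0,a)$ holds the triple $K\setminus\{a\}$. For $i\in[3]$, cell $(i,a)$ holds the two triples $f\cup\{a\}$ with $f\in M_i$. A \emph{transversal} is a set of four cells, one in each row and one in each column. By (F1), the seven triples of a transversal form a Fano plane. A cell is \emph{thin} if it holds a thin triple, and a transversal is \emph{clean} if it has no thin cell. The deficit of the whole array is at most $19+19+39+59=136$.

The three inequalities in~\eqref{eq:groups} divide the six pairs, and with them the triples in rows $1,2,3$, into three \emph{groups}
\[
G_1=\{uv\},\qquad G_2=\{uw,vw\},\qquad G_3=\{uz,vz,wz\}.
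\]
A thin triple has deficit $20$. Hence row $0$ and $G_1$ have no thin triple, $G_2$ has at most one, and $G_3$ has at most two. Let $k\leq3$ be the number of thin triples in the array.

\smallskip
\noindent\textbf{Case 1.} $k=0$. The array splits into four clean transversals. By (H1) its deficit is at least $140$, a contradiction.

\smallskip
\noindent\textbf{Case 2.} $k=1$. If $\pi$ is a transversal through the thin cell, then the other twelve cells split into three clean transversals by K\"onig's theorem. If all clean transversals have type at most $4$, then (H1) shows that the array has deficit at least $20+3\cdot40=140$, which is impossible.

So some clean transversal has type $5$ or $6$. Two of its cells avoid both the row and the column of the thin cell, and these two cells hold at least three triples. Their deficit is therefore at least $2\cdot 6$ for type $5$, and at least $3\cdot5$ for type $6$. Choose $\pi$ to contain these two cells and the thin cell. Then the array has deficit at least $20+12+3\cdot35=137$, a contradiction.

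\smallskip
From now on $k\in\{2,3\}$. Let $T$ be the deficit of all non-thin triples in rows $1,2,3$. By~\eqref{eq:groups},
\begin{equation}\label{eq:T}
T\leq\rho+98-20k\leq117-20k .
\end{equation}
We use the following observation. Suppose that a multiset of non-thin cells of rows $1,2,3$ has exactly $t$ members in each of these rows and at most $t$ members in each column. By K\"onig's theorem it splits into $t$ sets of three cells, each with distinct rows and distinct columns. Every such set extends to a clean transversal by a cell of row $0$, so (H2) applies to its six triples.

\smallskip
\noindent\textbf{Case 3.} No row has two thin cells. Choose three non-thin cells in each of the rows $1,2,3$. The observation with $t=3$ gives $T\geq84$, whereas $T\leq77$ by~\eqref{eq:T}.

\smallskip
\noindent\textbf{Case 4.} $k=2$ and some row $i$ has two thin cells. Let $R$ be the deficit of the two non-thin cells of row $i$. Take these two cells twice, and take each cell of the other two rows among $1,2,3$ once. The observation with $t=4$ gives $T+R\geq112$.

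Either $G_2$ has one thin triple or $G_3$ has two. So for one of these two groups the non-thin triples have deficit at most $19$. This group contains one pair $f\in M_i$. It also contains a pair $g\notin M_i$, which lies in no thin triple of the array and satisfies $D(g)\geq\rho$. Hence $f$ contributes at most $19-\rho$ to $R$. The other pair of $M_i$ contributes at most $2\cdot14$. By~\eqref{eq:T} we get $T+R\leq(\rho+58)+(47-\rho)=105$, a contradiction.

\smallskip
\noindent\textbf{Case 5.} $k=3$ and some row has exactly two thin cells. Of the other two rows among $1,2,3$, one has at most one thin cell and one has none. Choose two non-thin cells in each of these three rows, in this order, avoiding in the last row the columns that were already used twice. The observation with $t=2$ splits the chosen cells into two sets of three cells.

As $k=3$, the non-thin triples of each group have deficit at most $19$. So each group has at most one list of size two, and one of our two sets holds at most one such list. Now (H2) gives $T\geq28+30=58$, whereas $T\leq57$ by~\eqref{eq:T}.

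\smallskip
\noindent\textbf{Case 6.} Some row has three thin cells. This row contains the thin triple of $G_2$, so by the symmetry between $u$ and $v$ we may assume that it is row $2$. Let $(2,a)$ be its non-thin cell, and put $x=d(\{u,w,a\})$ and $y=d(\{v,z,a\})$. Then~\eqref{eq:groups} yields
\[
x+D(vw)\leq19\qquad\text{and}\qquad y+D(uz)+D(wz)\leq19 .
\]
Consequently $x+\rho\leq19$ and $y+2\rho\leq19$, and rows $1$ and $3$ together have deficit $T'\leq\rho+38-x-y$.

Take three transversals through $(2,a)$ that partition the nine cells outside row $2$ and column $a$. All three are clean. Applying (H2) to their triples outside row $0$, and (H3) to their triples outside row $2$, we obtain $3(x+y)+T'\geq84$ and $19+T'\geq42$. Thus
\begin{equation}\label{eq:case6}
2(x+y)+\rho\geq46\qquad\text{and}\qquad x+y\leq\rho+15 .
\end{equation}
These imply $3\rho\geq16$, so $\rho\geq6$. Hence $x\leq13$ and $y\leq7$. By the table of deficits this means $x\leq10$ and $y\leq6$. Since $\rho\leq9$, we arrive at $2(x+y)+\rho\leq41$, contrary to~\eqref{eq:case6}.
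\end{proof}

\begin{lemma}\label{lem:link}
Let $K$ and $D$ be as in Lemma~\ref{lem:array}. Every $m$-set $U\subseteq V\setminus K$ satisfies
\[
\sum_{f\in\binom U2}D(f)\geq20\binom m2-20m .
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the cases $m\leq3$ being trivial. Let $uv$ minimize $D$ on $\binom U2$. We may assume that $D(uv)\leq19$. If $D(uw)+D(vw)\geq40$ for all $w\in U\setminus\{u,v\}$, then the sum is at least
\[
20\binom{m-2}{2}-20(m-2)+40(m-2)\geq20\binom m2-20m .
\]
Otherwise fix $w$ with $D(uw)+D(vw)\leq39$. By Lemma~\ref{lem:array}, every further vertex $z\in U$ has $D(uz)+D(vz)+D(wz)\geq60$. So the sum is at least
\[
20\binom{m-3}{2}-20(m-3)+60(m-3)=20\binom m2-20m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
We show by induction on $n$ that $\sum_e d(e)\geq5\binom n3-7n^2$. This is trivial for $n\leq3$. If the triples of every $4$-set have deficit at least $20$, then averaging gives $\sum_ed(e)\geq5\binom n3$. Otherwise there is a set $K$ as in Lemma~\ref{lem:array}. Put $m=n-4$. Apply the induction hypothesis to $V\setminus K$, and Lemma~\ref{lem:link} to the triples with exactly one vertex in $K$. As $\binom n3=\binom m3+4\binom m2+6m+4$, we get
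\begin{align*}
\sum_ed(e)&\geq5\binom m3-7m^2+20\binom m2-20m\\
&=5\binom n3-(7m^2+50m+20)\geq5\binom n3-7n^2 .\qedhere
\end{align*}
\end{proof}

\section{A stability result for $F^R$-free $r$-colorings}\label{sec:stability}

Let $r\geq7$ and $\lambda_r=\max\{6,r^{3/4}\}$. Since $10^3<6^4<11^3$, we have $\lambda_r=6>r^{3/4}$ for $r\leq10$, and $\lambda_r=r^{3/4}>6$ for $r\geq11$. For a list assignment $L$ put $\Pi(L)=\prod_e\max\{1,|L(e)|\}$. We first describe the assignments for which $\Pi(L)$ is nearly maximal.

\begin{lemma}\label{lem:liststab}
For all $r\geq7$ and $\delta>0$ there is $\eps>0$ such that the following holds for large $m$. Let $L$ be an $F^R$-free list assignment on $[m]$, with colors from $[r]$, such that $\Pi(L)\geq\lambda_r^{\binom m3-\eps m^3}$.
\begin{itemize}
\item[(a)] If $r\geq11$, then there is a partition $[m]=X\cup Y$ for which at most $\delta m^3$ non-crossing triples have a nonempty list.
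\item[(b)] If $r\leq10$, then there is a $6$-set $S\subseteq[r]$ such that $L(e)=S$ for all but at most $\delta m^3$ triples $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit constants in this proof may depend on $r$, and we assume $m\geq1/\eps$. Put $j^*=r$ if $r\geq11$, and $j^*=6$ if $r\leq10$. For $0\leq j\leq r$ let $\varphi(j)=15\log_{\lambda_r}\max\{1,j\}$. Note that
\[
2^{15}<6^6,\qquad3^{15}<6^{10},\qquad4^{15}<6^{12},\qquad5^{15}<6^{14},
\]
and that $6\leq\lambda_r$ and $r^{15}\leq\lambda_r^{20}$. It follows that $\varphi(j)\leq\omega(j)$, with equality only for $j\in\{0,1,j^*\}$. By hypothesis $\sum_e\varphi(|L(e)|)\geq15\binom m3-15\eps m^3$. Comparing this with Theorem~\ref{thm:lists}, we see that only $O(\eps m^3)$ lists have a size outside $\{0,1,j^*\}$. Hence the hypergraph $G$ of all triples with a list of size $j^*$ satisfies
\begin{equation}\label{eq:G}
\omega(j^*)\,|E(G)|\geq15\binom m3-O(\eps m^3).
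\end{equation}

(a) Here $\omega(j^*)=20$, so $|E(G)|\geq b(m)-O(\eps m^3)$. Moreover, $G$ is Fano-free. Fix a small $\beta\leq\delta/4000$. If $\eps$ is small enough, Theorem~\ref{thm:FSKS} gives a partition $X\cup Y$ for which $G$ has at least $b(m)-2\beta m^3$ crossing hyperedges. So at most $2\beta m^3$ crossing triples are missing from $G$, and $|X|,|Y|\geq m/3$ by Lemma~\ref{lem:sizes}.

Let $e$ be one of the $N$ non-crossing triples with a nonempty list, and let $Q$ be a $4$-subset of the class not containing $e$. There are at least $m^4/2000$ choices for $Q$. By (F1), some triple with one vertex in $e$ and two in $Q$ is missing from $G$, as otherwise we could color a Fano plane with distinct colors from its lists. A crossing triple arises in this way from at most $m^4$ pairs $(e,Q)$. Hence $Nm^4/2000\leq2\beta m^7$, and so $N\leq\delta m^3$.

(b) Here $\omega(j^*)=15$, so by~\eqref{eq:G} the proportion $\mu$ of triples outside $G$ is $O(\eps)$. By Hall's theorem, seven lists of size six without a system of distinct representatives are all equal. Two random triples that meet in exactly one vertex can be extended to a random Fano plane. So they have the same list of size six with probability at least $1-7\mu$.

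Now choose a random pair $e,f$ of disjoint triples, and a random triple meeting each of them in exactly one vertex. It follows that $e$ and $f$ have the same list of size six with probability at least $1-14\mu$. Hence some $6$-set is the list of at least $(1-14\mu)\binom{m-3}{3}$ triples, which suffices for small $\eps$.
\end{proof}

The passage from lists to colorings is the usual application of the regularity lemma, compare~\cite{ABKS,CHLO}.

\begin{lemma}\label{lem:colstab}
For all $r\geq7$ and $\delta>0$ there is $\eps>0$ such that the following hold for large $n$ and every $n$-vertex hypergraph $H$.
\begin{itemize}
\item[(a)] If $r\geq11$ and $c_r(H)>\lambda_r^{\binom n3-\eps n^3}$, then $H$ has a vertex partition $X\cup Y$ with at most $\delta n^3$ non-crossing hyperedges.
\item[(b)] If $r\leq10$, then for all but at most $6^{\binom n3-\eps n^3}$ of the $F^R$-free $r$-colorings of $H$ there is a $6$-set $S\subseteq[r]$ such that at most $\delta n^3$ hyperedges have a color outside $S$.
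\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps_1<1/6$ be given by Lemma~\ref{lem:liststab} for $r$ and $\delta/2$, and put $\eps=\eps_1/2$. Choose $\eta>0$ such that
\[
r\eta\leq\min\{\delta/4,1/2\}\qquad\text{and}\qquad2^{h(r\eta)}r^{r\eta}\leq\lambda_r^{\eps_1/4}.
\]
Let $\eps_0\leq\eta$ be given by Lemma~\ref{lem:embed} for $\eta$. Let $m_0\geq1/\eta$ be large enough for Lemma~\ref{lem:liststab}, and let $M_0$ be given by Theorem~\ref{thm:reg} for $r$, $m_0$ and $\eps_0$.

For each $F^R$-free $r$-coloring of $H$, fix a partition $\V=\{V_1,\ldots,V_m\}$ as in Theorem~\ref{thm:reg}, and put $q=\lceil n/m\rceil$. Define a list assignment $L$ on $[m]$ as follows. If $(V_i,V_j,V_k)$ is $\eps_0$-regular in all colors, then $L(\{i,j,k\})$ consists of the colors that have density at least $\eta$ in this triple. All other lists are empty. The assignment $L$ is $F^R$-free. Indeed, given distinct representatives on a Fano plane, keep only the hyperedges of the chosen color in each of the seven triples of classes. Lemma~\ref{lem:embed} then yields a rainbow Fano plane in $H$.

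A hyperedge is \emph{covered} if it meets three classes $V_i,V_j,V_k$ and its color lies in $L(\{i,j,k\})$. For large $n$, the number of uncovered hyperedges is at most
\[
m\binom q2n+(r\eps_0+r\eta)\binom m3q^3\leq r\eta n^3 .
\]
So a given pair $(\V,L)$ arises from at most $2^{h(r\eta)n^3}r^{r\eta n^3}\,\Pi(L)^{q^3}$ colorings. There are at most $M_0^{n+1}2^{rM_0^3}$ such pairs, and $mq\leq n+M_0$. Therefore the number of colorings for which $\Pi(L)<\lambda_r^{\binom m3-\eps_1m^3}$ is at most
\[
M_0^{n+1}2^{rM_0^3}\cdot\lambda_r^{\eps_1n^3/4}\cdot\lambda_r^{(1/6-\eps_1)(n+M_0)^3}\leq\lambda_r^{\binom n3-\eps n^3}.
\]

For any other coloring, Lemma~\ref{lem:liststab} applies to $L$. In case (a) it gives a partition of $[m]$, which we lift to $V(H)$, and in case (b) it gives a set $S$. Consider a hyperedge that is non-crossing, or has a color outside $S$, respectively. It is either uncovered or lies in one of at most $\delta m^3/2$ exceptional triples of classes. So there are at most $r\eta n^3+\delta m^3q^3/2\leq\delta n^3$ such hyperedges.
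\end{proof}

A product argument removes the dependence on $r$ from part (a).

\begin{lemma}\label{lem:uniform}
For every $\delta>0$ there is $n_1$ such that the following holds for all $r\geq11$ and $n\geq n_1$. Every $n$-vertex hypergraph $H$ with $c_r(H)\geq r^{b(n)}$ has a vertex partition $X\cup Y$ with at most $\delta n^3$ non-crossing hyperedges.
\end{lemma}

\begin{proof}
Let $\eps$ be given by Lemma~\ref{lem:colstab} for $11$ colors and $\delta$, and let $k_0=\lceil1/\eps\rceil$. By~\eqref{eq:b} we have $r^{b(n)}\geq\lambda_r^{\binom n3}$. So Lemma~\ref{lem:colstab}(a) settles the finitely many values $r\leq11^{k_0}$.

For larger $r$, choose $k>k_0$ with $11^{k-1}<r\leq11^k$, and identify $[r]$ with a subset of $[11]^k$. If a Fano plane is rainbow in one coordinate of a coloring, then it is rainbow. Hence each of the $k$ coordinates of an $F^R$-free $r$-coloring is an $F^R$-free $11$-coloring, and
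\[
c_{11}(H)\geq c_r(H)^{1/k}\geq11^{(1-1/k)b(n)}>\lambda_{11}^{\binom n3-\eps n^3}.
\]
Now apply Lemma~\ref{lem:colstab}(a) with $11$ colors.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}

We follow the vertex deletion strategy of~\cite{ABKS,LPRS,CHLO}, including the use of (F1) and (F2) in the last two of these papers. We arrange it so that both parts of the theorem are treated together and no constant depends on $r$. For $r\geq7$ put
\[
(s,t(n))=\begin{cases}(r,\,b(n))&\text{if }r\geq11,\\[2pt] \bigl(6,\,\binom n3\bigr)&\text{if }r\leq10.\end{cases}
\]
Then $s\geq6$ and $r\leq s^2$. Let $\Phi(n)$ be the maximum of $c_r(H)/s^{t(n)}$ over all $n$-vertex hypergraphs $H$, and let $\Psi(n)=\max\{\Phi(n-1),\Phi(n-3)\}$. The two constructions show that $\Phi(n)\geq1$.

\begin{definition}
A \emph{$\delta$-frame} for an $n$-vertex hypergraph $H=(V,E)$ is a pair $(\G,S)$ of the following form.
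\begin{itemize}
\item If $r\geq11$, then $S=[r]$ and $\G$ is the set of crossing triples of a partition $V=X\cup Y$. This partition is required to minimize the number of non-crossing hyperedges of $H$ and to satisfy $\bigl||X|-n/2\bigr|\leq2\sqrt\delta\,n$.
\item If $r\leq10$, then $S$ is a $6$-subset of $[r]$ and $\G=\binom V3$.
\end{itemize}
Given a frame and an $r$-coloring of $H$, a hyperedge is \emph{bad} if it is not in $\G$ or its color is not in $S$.
\end{definition}

In both cases $|S|=s$ and $|\G|\leq t(n)$.

\begin{lemma}\label{lem:delete}
There are absolute constants $\delta,\gamma>0$ and $n_2$ with the following property. Let $r\geq7$ and $n\geq n_2$, and fix a $\delta$-frame for an $n$-vertex hypergraph $H$. Then at most $\Psi(n)\,s^{t(n)-\gamma n^2}$ of the $F^R$-free $r$-colorings of $H$ have at least one and at most $\delta n^3$ bad hyperedges.
\end{lemma}

\begin{proof}
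All implicit constants and lower bounds on $n$ in this proof are absolute. We begin with two counting facts.

First, put $g(x)=h(x)+2x$. For $0<x\leq1/2$ there are at most $s^{g(x)N}$ ways to select at most $xN$ elements from a set of size at most $N$ and to color them from $[r]$.

Second, let $j\in\{4,6\}$. Suppose that $7-j$ hyperedges of $H$ have already received distinct colors, and that at least $j$ colors of $S$ are not among these. A set of $j$ triples of $\G$ that completes these hyperedges to a Fano plane is called a \emph{block}. At most $\min\{s^j-1,21s^{j-1}\}$ colorings of a block from $S$ keep this plane from being rainbow. Indeed, some coloring makes it rainbow, and a non-rainbow coloring repeats a color on one of $21$ pairs of triples. Since $21s^{j-1}\leq s^{j-1/2}$ for $s\geq441$, there is an absolute constant $0<\theta\leq1/2$ such that this minimum is at most $s^{j-\theta}$ for all $s\geq6$. If a triple of the block is missing from $H$ or has already been colored, then the rest of the block has at most $s^{j-1}\leq s^{j-\theta}$ colorings from $S$. This proves the following.
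\begin{itemize}
\item[($*$)] If a set of at most $N$ triples of $\G$ contains $p$ disjoint blocks, then its uncolored hyperedges can be colored from $S$ without creating a rainbow Fano plane in at most $s^{N-\theta p}$ ways.
\end{itemize}

Choose $\gamma$ and then $\delta$ in $(0,1/2)$ so small that
\begin{equation}\label{eq:const}
3g(\gamma)+2\gamma+4\sqrt\delta<\frac{\theta}{360}\qquad\text{and}\qquad g(\delta)<\frac{\theta\gamma^3}{100}.
\end{equation}
Call a vertex \emph{heavy} in a coloring if it lies in at least $\gamma n^2$ bad hyperedges. For a heavy vertex $v$ we define subsets $E_1,E_2$ of its link.
\begin{itemize}
\item If $r\geq11$, then $E_1$ consists of the pairs of the link inside the class of $v$, and $E_2$ of those inside the other class.
\item If $r\leq10$, then $E_1$ consists of the pairs with a color outside $S$, and $E_2$ is the whole link.
\end{itemize}
In both cases $|E_2|\geq|E_1|\geq\gamma n^2$. For $r\geq11$, the first inequality holds because moving $v$ to the other class cannot decrease the number of non-crossing hyperedges. We call $v$ \emph{rich} if, for any two colors, at least $\gamma n^2$ pairs of $E_1\cup E_2$ have neither of them.

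Each coloring that we have to count belongs to one of three classes: $\C_1$ if there is no heavy vertex, $\C_2$ if some heavy vertex is rich, and $\C_3$ otherwise. It suffices to show that $|\C_i|\leq\Psi(n)s^{t(n)-2\gamma n^2}$ for $i\in[3]$.

\smallskip
\noindent\textbf{Case 1.} \emph{The class $\C_1$.} Choose a bad hyperedge $e$, in at most $n^3$ ways. The hyperedges disjoint from $e$ have at most $\Phi(n-3)s^{t(n-3)}$ colorings. At most $3\gamma n^2$ bad hyperedges meet $e$, including $e$ itself, so they can be selected and colored in at most $s^{3g(\gamma)n^2}$ ways. The remaining hyperedges lie in $\G$, meet $e$, and have colors in $S$.

At most $t(n)-t(n-3)+4\sqrt\delta n^2$ triples of $\G$ meet $e$. This is clear for $r\leq10$. For $r\geq11$ it follows from~\eqref{eq:b}, since a vertex of a class $Z\in\{X,Y\}$ lies in
\[
\binom{n-1}{2}-\binom{|Z|-1}{2}\leq\frac{3n^2}{8}+\sqrt\delta n^2+O(n)
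\]
crossing triples.

Let $W$ be the class not containing $e$ if $r\geq11$, and let $W=V\setminus e$ if $r\leq10$. Then $|W|\geq n/3$. Repeated use of Tur\'an's theorem gives at least $\frac16\bigl(\binom{|W|}{2}-\frac{|W|^2}{3}\bigr)\geq n^2/360$ edge-disjoint copies of $K_4$ in the complete graph on $W$. At least six colors of $S$ differ from the color of $e$, because this color is outside $S$ when $r\leq 10$. So by (F1) the copies of $K_4$ yield disjoint blocks of six triples, all meeting $e$. By ($*$) and~\eqref{eq:const},
\[
|\C_1|\leq n^3\,\Phi(n-3)\,s^{t(n)+(3g(\gamma)+4\sqrt\delta-\theta/360)n^2}\leq\Psi(n)s^{t(n)-2\gamma n^2}.
\]

\smallskip
\noindent\textbf{Case 2.} \emph{The class $\C_2$.} Choose a rich heavy vertex $v$ and the colors of all hyperedges containing it, in at most $nr^{n^2}$ ways. This determines $E_1$ and $E_2$.

\begin{claim}\label{claim:blocks}
The hyperedges containing $v$ give rise to at least $\gamma^3n^3/100$ disjoint blocks of four triples.
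\end{claim}

\begin{proof}
We first show that at least $\gamma^2n^4/4$ members $(f_1,f_2)$ of $E_1\times E_2$ have two different colors. Let $\alpha$ be a most frequent color on $E_1$. If at least $\gamma n^2/2$ pairs of $E_1$ avoid $\alpha$, then every color is avoided by that many pairs of $E_1$, and we may choose $f_2$ arbitrarily. Otherwise at least $\gamma n^2/2$ pairs of $E_1$ have color $\alpha$. As $v$ is rich, at least $\gamma n^2/2$ pairs of $E_2$ then avoid $\alpha$, and the bound follows again.

For each such $(f_1,f_2)$, at least $\gamma n^2$ pairs $f_3\in E_1\cup E_2$ have a third color. So there are at least $\gamma^3n^6/4-O(n^5)$ sequences $(f_1,f_2,f_3)$ of disjoint pairs with three distinct colors. For each of them fix four triples as in (F2). These form a block. Indeed, if $r\geq11$, then they are crossing, since they meet both $f_1$ and $f_2$, and $r-3\geq4$ colors are unused. If $r\leq10$, then the color of $f_1$ is not in $S$, so at least four colors of $S$ are unused.

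A triple belongs to the blocks of at most $6n^3$ sequences, so a block meets the blocks of at most $24n^3$ sequences. A greedy choice proves the claim.
\end{proof}

The bad hyperedges can be selected and colored in at most $s^{g(\delta)n^3}$ ways. All hyperedges that are still uncolored lie in $\G$ and have colors in $S$. By ($*$), Claim~\ref{claim:blocks} and~\eqref{eq:const},
\[
|\C_2|\leq nr^{n^2}s^{t(n)+(g(\delta)-\theta\gamma^3/100)n^3}\leq s^{t(n)-2\gamma n^2}.
\]

\smallskip
\noindent\textbf{Case 3.} \emph{The class $\C_3$.} Choose a heavy vertex $v$, which is not rich. Note that $E_1\cup E_2$ does not depend on the coloring. The hyperedges avoiding $v$ have at most $\Phi(n-1)s^{t(n-1)}$ colorings. Choose two colors that cover all but at most $\gamma n^2$ pairs of $E_1\cup E_2$, and then select and color the exceptional pairs. This can be done in at most $r^2s^{g(\gamma)n^2}$ ways.

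The rest of the link has at most $s^{n^2/3}$ colorings. For $r\leq10$ this holds because $2^{n^2/2}\leq6^{n^2/3}$. For $r\geq11$ it holds because
\[
2^{\binom n2-|X||Y|}\,r^{|X||Y|}\leq(2r)^{n^2/4}\leq r^{n^2/3}.
\]
In both cases $t(n)-t(n-1)\geq3n^2/8-O(n)$. Since $g(\gamma)+2\gamma<1/24$ by~\eqref{eq:const}, we obtain
\[
|\C_3|\leq nr^2\,\Phi(n-1)\,s^{t(n)-(1/24-g(\gamma))n^2+O(n)}\leq\Psi(n)s^{t(n)-2\gamma n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$, $\gamma$ and $n_2$ be given by Lemma~\ref{lem:delete}.

(a) Let $n_1$ be given by Lemma~\ref{lem:uniform} for $\delta$. Choose an integer $N\geq\max\{n_1,n_2,8,1/\sqrt\gamma\}$ that is large enough for Lemma~\ref{lem:sizes}. It does not depend on $r$. Fix $r\geq11$, and put $f(n)=\log_r\Phi(n)\geq0$.

Suppose that $n\geq N$ and that $H\not\cong B_n$ is an $n$-vertex hypergraph with $c_r(H)\geq r^{b(n)}$. Then $|E(H)|\geq b(n)$. Take a partition $X\cup Y$ with the fewest non-crossing hyperedges. There is at least one of these, because $H\not\cong B_n$, and there are at most $\delta n^3$, by Lemma~\ref{lem:uniform}. By Lemma~\ref{lem:sizes} the partition defines a $\delta$-frame. In every coloring the bad hyperedges are exactly the non-crossing ones. So Lemma~\ref{lem:delete} gives
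\begin{equation}\label{eq:rec}
0\leq\log_rc_r(H)-b(n)\leq\max\{f(n-1),f(n-3)\}-1 .
\end{equation}
As $c_r(B_n)=r^{b(n)}$, it follows that
\[
f(n)\leq\max\{0,\,f(n-1)-1,\,f(n-3)-1\}\qquad\text{for all }n\geq N.
\]
Trivially $f(n)\leq N^3$ for $n<N$, so induction yields $f(n)\leq\max\{0,N^3-(n-N)/3\}$. Thus for $n\geq N+3N^3+3$ the right-hand side of~\eqref{eq:rec} equals $-1$, and no such $H$ exists. Together with Theorem~\ref{thm:BR} this proves (a).

(b) For $2\leq r\leq6$ we have $c_r(H)=r^{|E(H)|}$, and there is nothing to prove. Let $7\leq r\leq10$, and let $\eps$ be given by Lemma~\ref{lem:colstab} for $r$ and $\delta$. At most $\binom r66^{|E(H)|}$ colorings of $H$ use at most six colors. Any other coloring has a bad hyperedge in each of the $\binom r6$ frames. So Lemmas~\ref{lem:colstab}(b) and~\ref{lem:delete} show that, for large $n$,
\begin{equation}\label{eq:few}
c_r(H)\leq\binom r66^{|E(H)|}+6^{\binom n3-\eps n^3}+\binom r6\Psi(n)\,6^{\binom n3-\gamma n^2}.
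\end{equation}
In particular $\Phi(n)\leq211+\Psi(n)/2$ for large $n$, which implies that $\Phi$ is bounded. Inserting this into~\eqref{eq:few}, we find that for large $n$
\[
c_r(H)\leq\binom r66^{|E(H)|}+6^{\binom n3-\gamma n^2/2}.
\]
On the other hand, counting the colorings with exactly six colors gives
\[
c_r(K_n^{(3)})\geq\binom r6\Bigl(6^{\binom n3}-6\cdot5^{\binom n3}\Bigr).
\]
These two bounds prove the asymptotic formula. They also show that $c_r(H)\leq(1/6+o(1))\,c_r(K_n^{(3)})$ whenever $H$ is not complete. Only four values of $r$ occur here, so one constant $n_0$ serves for the whole theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorem~\ref{thm:main}(a), it suffices to treat each fixed $n\geq8$ for all large $r$. Let $H\not\cong B_n$ have $n$ vertices, and suppose that an $F^R$-free coloring of $H$ uses at least $b(n)$ colors. Picking one hyperedge of each color gives a Fano-free hypergraph, which by Theorem~\ref{thm:BR} is a copy of $B_n$.

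Now $H$ has a hyperedge $e$ inside one class of this copy, and exactly one hyperedge $e'$ of the copy has the color of $e$. Let $Q$ be a $4$-subset of the other class. Of the six Fano planes that (F1) provides for $e$ and $Q$, at most two contain $e'$. The others are rainbow, a contradiction.

So every $F^R$-free coloring of $H$ uses fewer than $b(n)$ colors. Hence $c_r(H)\leq b(n)^{\binom n3}r^{b(n)-1}$, which is less than $r^{b(n)}$ for large $r$.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The proof of Theorem~\ref{thm:main}(b) shows that, for $7\leq r\leq10$, only a proportion $2^{-\Omega(n^2)}$ of the $F^R$-free $r$-colorings of $K_n^{(3)}$ use more than six colors. The exponent has the right order. Indeed, give one color to all hyperedges through a fixed vertex, and color the rest arbitrarily with six other colors. This produces $6^{\binom{n-1}{3}}$ colorings that are $F^R$-free, and almost all of them use seven colors.

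Our constant $n_0$ comes from the regularity lemma, and we have not determined its least possible value. The condition $n\geq8$ in Corollary~\ref{cor:finite} cannot be weakened, because for $n=7$ there is a second Fano-free hypergraph with $b(7)=30$ hyperedges~\cite{BR}. For $n=7$ and $r=11$ even the upper bound fails. Adding the class of size three to $B_7$ as a hyperedge creates six Fano planes. Each is rainbow in a random $11$-coloring with probability less than $0.09$, so this hypergraph has more than $0.46\cdot11^{31}>11^{30}$ colorings that are $F^R$-free.

\begin{problem}
Determine the finite set of pairs $(n,r)$ with $n\geq8$ and $r\geq11$ for which $B_n$ is not the unique $n$-vertex hypergraph maximizing $c_r$.
\end{problem}

Finally, the first conjecture in~\cite[Section~5]{CHLO} states that the bound $r^{\ex(n,F)}$ holds, for large $r$ and $n$, for every linear $k$-uniform hypergraph $F$ with $k\geq 2$ and $\ex(n,F)=\Omega(n^k)$. This needs an additional hypothesis. Let $F$ be the graph consisting of two triangles that share one vertex, so that $\ex(n,F)=\lfloor n^2/4\rfloor+1$ for $n\geq5$~\cite{EFGG}. Fix a balanced bipartition of $K_n$, color the edges between the classes arbitrarily, and give one common color to all edges inside the classes. Each triangle has an edge inside a class, so none of these $r^{\ex(n,F)}$ colorings has a rainbow $F$. For $r\geq 2$ there are further such colorings, for example those that use two colors in total and both of them inside the classes. Hence $K_n$ violates the conjectured bound. A similar obstruction for graphs without a color-critical edge is known for the multicolor Tur\'an problem~\cite{CKLLS}.

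\end{document}
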